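\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sequential elimination without an indifference zone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the best of several treatments or simulated systems are to be selected, many observations can be saved by dropping poor candidates along the way. The standard elimination procedures are known to be reliable if the best candidate leads by a prescribed amount. Without this assumption, the best candidate may be dropped in favour of a slightly worse one, which may be dropped in turn, and the usual proofs break down. In this article, we control such chains of eliminations by averaging pairwise e-processes. We prove the lower bound conjectured by Leu and Levin (2008) for subset selection with elimination and recruitment, for any number of populations and any subset size, in the stronger form of a stochastic ordering. We also show that, under a common variance, the procedures of Paulson (1964), Kim and Nelson (2001) and Frazier (2014) select a nearly best population with their nominal probability, whatever the means. Under unequal variances, the Kim--Nelson procedure can fail to do so with probability arbitrarily close to one.
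\end{abstract}

\section{Introduction}

Many experiments end with a choice. A clinical trial carries a few of its doses forward to the next phase, and a simulation study recommends one of many designs for a production line. If the data arrive over time, it is wasteful to keep observing candidates that have fallen far behind. Sequential selection procedures therefore eliminate such candidates, and some also recruit candidates that are far ahead.

The classical procedure of this type is due to \citet{Paulson}. Its successors include the procedure of \citet{KN}, which is a standard tool in stochastic simulation, and the Bayes-inspired indifference zone (BIZ) procedure of \citet{Frazier}. All three select the best population with probability at least $1-\alpha$, provided that its mean exceeds all others by at least $\delta$. This is the \emph{indifference zone} formulation of \citet{Bechhofer}.

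However, a user rarely knows that such a gap exists. The more useful guarantee is that of \emph{good selection}: with probability at least $1-\alpha$, the selected mean is within $\delta$ of the best, for all values of the means. Many procedures without elimination have this property \citep{NM}. With elimination, it has been obtained by designing other procedures for the purpose \citep{KaoLai,EvenDar}. Whether the three procedures above have it as they stand has, to our knowledge, remained open; see \citet{EH} and \citet{HFL} for surveys of the problem. The difficulty is that the best population may well be eliminated by a good one. The latter is closer to the bad populations and offers less protection against them.

Chains of eliminations also stand in the way of an explicit conjecture. To select the best $b$ of $k$ coins, the Levin--Robbins--Leu procedures eliminate or recruit a coin when it trails or leads by $r$ heads \citep{LR,LL08}. For the version that makes no early decisions, \citet{LL08} bound the probability of a correct selection from below by a simple expression in the odds of the coins. They conjecture the same bound for the more efficient versions with elimination and recruitment. The case $b=1$ with elimination is due to \citet{LL99a}, who also bound the expected reward \citep{LL99b}. \citet{LL13} reduce the conjecture to an algebraic inequality, which they prove with computer assistance for up to seven coins. \citet{LL16,LL20,LL21} develop this approach and extend the conjecture to so-called lattice events. We know of no proof for general $b$ and $k$.

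In this article, we answer both questions. Theorem \ref{thm:margin} proves the conjecture for all $b$ and $k$, for all lattice events, and for any one-parameter exponential family. Theorems \ref{thm:pairwise} and \ref{thm:average} yield good selection for the procedures of Paulson, Kim--Nelson and Frazier under a common variance, with no change to their constants. Proposition \ref{prop:KN} shows that the answer is negative for the Kim--Nelson procedure if the variances are unrestricted.

Our approach has some resemblance to the sequential model confidence sets of \citet{SMCS}. There, a model is removed when an average of pairwise e-processes against it is large, so that one martingale argument covers all competitors and all times; see also \citet{VW}. We use pairwise e-processes and averages over competitors to analyse a given procedure. Our e-process is the likelihood ratio for exchanging two populations, a device that goes back to \citet{BKS} and \citet{LR}. The new step is to follow a provisional selection, which is amended whenever the procedure contradicts it. A single amendment may be harmful, but after averaging over the initial selection, the helpful amendments outweigh the harmful ones.

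Section \ref{sec:setting} describes the setting and the procedures. In Section \ref{sec:guarantees}, we introduce our main tool and derive the three guarantees. Unequal variances are treated in Section \ref{sec:unequal}, and Section \ref{sec:discussion} concludes. The longer proofs are collected in the supplementary material.

\section{Sequential selection procedures}\label{sec:setting}

We wish to select $b$ of the populations $[k]=\{1,\dots,k\}$, where $1\le b<k$. Let $S_{i,t}$ be the sum of the first $t$ observations from population $i$. Throughout Sections \ref{sec:setting} and \ref{sec:guarantees}, any of the following models may hold.
\begin{itemize}
\item[(M1)] All observations are independent, and those from population $i$ have density $\exp\{\theta_ix-\kappa(\theta_i)\}$ with respect to a common nondegenerate measure. For coins, $\theta_i$ is the log odds of heads.
\item[(M2)] The vectors of observations are i.i.d.\ normal with mean $(\mu_1,\dots,\mu_k)$ and nonsingular covariance matrix $\sigma^2I+\rho\one\one^\top$. We put $\theta_i=\mu_i/\sigma^2$.
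\item[(M3)] Time is continuous, and the $S_i$ are independent Brownian motions with drifts $\mu_i$ and variance parameter $\sigma^2$. Again, $\theta_i=\mu_i/\sigma^2$.
\end{itemize}
We number the populations so that $\theta_1\ge\dots\ge\theta_k$. To break ties, each population carries an independent uniform random variable, its \emph{key}. The $\sigma$-algebra $\F_t$ is generated by the keys and all observations up to time $t$, including those that a procedure would no longer collect.

A \emph{procedure} makes $k$ decisions at almost surely finite stopping times $0=\tau_0\le\tau_1\le\dots\le\tau_k$. Just before decision $n$, let $U_n$ be the set of undecided populations, and let $b_n$ be the number of places still to be filled. Decision $n$ either discards or selects one population $I_n\in U_n$. We say that the procedure has \emph{margin} $r\ge0$ if each decision comes with a set of \emph{witnesses} $W_n\subseteq U_n\setminus\{I_n\}$ such that
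\begin{align}
|W_n|&\ge b_n &&\text{and}\quad S_{l,\tau_n}-S_{I_n,\tau_n}\ge r\ \text{ for all }l\in W_n, &&\text{if $I_n$ is discarded},\label{eq:discard}\\
|W_n|&\ge |U_n|-b_n &&\text{and}\quad S_{I_n,\tau_n}-S_{l,\tau_n}\ge r\ \text{ for all }l\in W_n, &&\text{if $I_n$ is selected}.\label{eq:select}
\end{align}
The decision and its witnesses are $\F_{\tau_n}$-measurable. In the first case we say that each witness \emph{beats} $I_n$, and in the second that $I_n$ beats each witness. Once the outcome is forced, the remaining decisions need no witnesses. The set $B$ of selected populations has exactly $b$ elements. For $b=1$, we identify $B$ with its element.

Write $\omega^{ij}$ for the data $\omega$ with the observations and keys of $i$ and $j$ exchanged. A procedure is \emph{symmetric} if passing from $\omega$ to $\omega^{ij}$ leaves the times and types of the decisions unchanged, and exchanges $i$ and $j$ in every $I_n$ and $W_n$. In words, it does not use the names of the populations.

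For a tolerance $\gamma>0$, the \emph{bad populations} are
\[
\D=\{j\in[k]:\theta_j\le\theta_b-\gamma\}.
\]
The selection is \emph{correct} if $B=[b]$, and \emph{good} if $B\cap\D=\emptyset$. The two notions agree under the indifference zone assumption $\theta_b-\theta_{b+1}\ge\gamma$. In the normal models, we take $\gamma=\delta/\sigma^2$.

Finally, a real function $\varphi$ on the $b$-subsets of $[k]$ is \emph{increasing} if $\varphi(C\cup\{i\})\ge\varphi(C\cup\{j\})$ whenever $|C|=b-1$, $i,j\notin C$ and $i<j$. By a \emph{lattice event} we mean a family of $b$-subsets whose indicator is increasing, that is, a family that is closed under replacing a member of a set by a better population. We define a probability distribution on the $b$-subsets by
\begin{equation}\label{eq:gibbs}
\pi_r(A)=\frac{u_A}{\sum_{|A'|=b}u_{A'}},\qquad u_A=\exp\Big(r\sum_{i\in A}\theta_i\Big).
\end{equation}
For coins, $u_A$ is the $r$th power of the product of the odds in $A$.

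\subsection{Discussion of the different procedures}\label{subsec:procedures}

The following procedures are all symmetric. They terminate almost surely, since the probability that all differences $|S_{i,t}-S_{j,t}|$, $i\ne j$, exceed a given constant tends to one. We fix $\alpha\in(0,1/2)$.

\begin{procedure}[Levin--Robbins--Leu]\label{proc:LRL}
Fix $r>0$, and rank the undecided populations by their sums. A population is eliminated when it is at least $r$ behind the one of rank $b_n$. It is recruited when it is at least $r$ ahead of the one of rank $b_n+1$. One may use either rule or both, or wait until these two ranks are $r$ apart and then decide everything at once. All versions have margin $r$. To see this, list simultaneous eliminations before recruitments. As witnesses, take the top $b_n$ undecided populations for an elimination, and the bottom $|U_n|-b_n$ for a recruitment. The conjecture of \citet{LL08} is that, for coins, $\prob(B=[b])\ge\pi_r([b])$.
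\end{procedure}

\begin{procedure}[Paulson; Kim--Nelson]\label{proc:KN}
Let $b=1$. At time $t$, an undecided population $i$ is discarded if some undecided $j$ satisfies
\begin{equation}\label{eq:triangle}
S_{j,t}-S_{i,t}>\max\{0,a_{ij}-\lambda t\}.
\end{equation}
For known $\sigma^2$, \citet{Paulson} takes $\lambda\in(0,\delta)$ and $a_{ij}=\sigma^2\log\{(k-1)/\alpha\}/(\delta-\lambda)$. \citet{KN} start at time $n_0\ge2$ and compute the sample variance $V_{ij}$ of the first $n_0$ differences between $i$ and $j$. With $\nu=n_0-1$, their standard choice is
\begin{equation}\label{eq:KN}
\lambda=\frac\delta2,\qquad a_{ij}=\frac{\eta\nu V_{ij}}{\delta},\qquad
\eta=\frac12\Big\{\Big(\frac{2\alpha}{k-1}\Big)^{-2/\nu}-1\Big\}.
\end{equation}
List simultaneous eliminations in increasing order of the sums, and let the witnesses be the populations $j$ in \eqref{eq:triangle}. Then both procedures have margin $0$.
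\end{procedure}

\begin{procedure}[BIZ]\label{proc:BIZ}
Let $b=1$, let $\sigma^2$ be known, and fix $0\le c\le1-(1-\alpha)^{1/(k-1)}$ and $p_1=1-\alpha$. For $n<k$ and $i\in U_n$, put $q_{i,t}=e^{\gamma S_{i,t}}/\sum_{l\in U_n}e^{\gamma S_{l,t}}$. Let $\tau_n$ be the first time $t\ge\tau_{n-1}$ at which $\min_iq_{i,t}\le c$ or $\max_iq_{i,t}\ge p_n$. The undecided population with the smallest sum is then discarded, and $p_{n+1}=p_n/(1-q_{I_n,\tau_n})$. The last remaining population is selected. This procedure of \citet{Frazier} has margin $0$, with $W_n=U_n\setminus\{I_n\}$.
\end{procedure}

\section{Guarantees for sequential selection procedures}\label{sec:guarantees}

We first collect the tools, and then consider the three types of procedures in turn. Theorems \ref{thm:margin}, \ref{thm:pairwise} and \ref{thm:average} are proved in Supplement \ref{app:theorems}.

\subsection{Pairwise e-processes and provisional selections}\label{subsec:tools}

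An \emph{e-process} is a nonnegative adapted process whose expectation at every stopping time is at most one; see \citet{SAVI}. Nonnegative supermartingales that start at one are the basic examples. By the inequality of \citet{Ville}, an e-process ever reaches a level $x>0$ with probability at most $1/x$.

In each of the models (M1)--(M3), the law of $\omega^{ij}$ has density
\[
\Lambda_{ij,t}=\exp\{(\theta_i-\theta_j)(S_{j,t}-S_{i,t})\}
\]
on $\F_t$ with respect to the law of $\omega$. Hence $\Lambda_{ij}$ is an e-process, which is large when the worse of the two populations is ahead. Let $\tau$ be a decision time of a symmetric procedure, so that $\tau$ is almost surely finite under both laws. Wald's likelihood ratio identity gives
\begin{equation}\label{eq:exchange}
\E[Y(\omega^{ij})]=\E[\Lambda_{ij,\tau}Y]\qquad\text{for all $\F_\tau$-measurable }Y\ge0.
\end{equation}

Now fix a symmetric procedure with margin $r$, and let $0\le n<k$. We call a $b$-subset $A$ \emph{compatible} with the first $n$ decisions if it contains every population selected so far and none discarded so far. For such a set, we define \emph{provisional selections} $A=T_n^A,T_{n+1}^A,\dots,T_k^A$ as follows. If $T_{m-1}^A$ is compatible with decision $m$, it is kept. Otherwise, there are two cases.
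\begin{itemize}
\item If $I_m$ is discarded but lies in $T_{m-1}^A$, it is replaced by a witness outside $T_{m-1}^A$.
\item If $I_m$ is selected but lies outside $T_{m-1}^A$, it replaces a witness in $T_{m-1}^A$.
\end{itemize}
Such a witness exists. Indeed, $T_{m-1}^A$ has exactly $b_m$ undecided members. In the first case, one of them is $I_m$, so at most $b_m-1$ witnesses lie in $T_{m-1}^A$, and \eqref{eq:discard} applies. In the second case, at most $|U_m|-b_m-1$ witnesses lie outside $T_{m-1}^A$, and \eqref{eq:select} applies. Among the eligible witnesses, we take the one with the smallest key.

By construction, $T_k^A=B$. If $i$ leaves and $j$ enters at decision $m$, we speak of a \emph{move from $i$ to $j$}. In that case, $j$ beats $i$, and $S_{j,\tau_m}-S_{i,\tau_m}\ge r$. As one of the two populations is decided by the move, there is at most one move from $i$ to $j$.

Next, we average over the initial set. Let $H_A\ge0$ be bounded $\F_{\tau_n}$-measurable weights that vanish unless $A$ is compatible with the first $n$ decisions. For $|C|=b-1$ and distinct $i,j\notin C$, define the \emph{flow}
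\[
F(C,i,j)=\sum_{|A|=b}u_A\sum_{m=n+1}^k\E\big[H_A\one\{T_{m-1}^A=C\cup\{i\},\ T_m^A=C\cup\{j\}\}\big].
\]
Telescoping along the provisional selections shows that, for any function $\varphi$,
\begin{equation}\label{eq:telescope}
\sum_{|A|=b}u_A\,\E\big[H_A\{\varphi(B)-\varphi(A)\}\big]
=\sum_C\sum_{\substack{i,j\notin C\\ i\ne j}}F(C,i,j)\big\{\varphi(C\cup\{j\})-\varphi(C\cup\{i\})\big\}.
\end{equation}
The next lemma says that the flow towards the better population is the larger one. We write $A^{ij}$ for the set $A$ with $i$ and $j$ exchanged.

\begin{lem}\label{lem:flow}
Let $i<j$, and suppose that $H_A(\omega^{ij})=H_{A^{ij}}(\omega)$ for all $A$. Then $F(C,i,j)\le F(C,j,i)$ for all $C$ that contain neither $i$ nor $j$.
\end{lem}

\begin{proof}
Fix $A$ and $m$. Let $Y$ be the random variable in the term $(A,m)$ of $F(C,i,j)$, and let $Y'$ be the one in the term $(A^{ij},m)$ of $F(C,j,i)$. Both are $\F_{\tau_m}$-measurable. By symmetry, $T^A(\omega^{ij})$ is obtained from $T^{A^{ij}}(\omega)$ by exchanging $i$ and $j$. Hence $Y(\omega^{ij})=Y'(\omega)$. On $\{Y>0\}$ we have $S_{j,\tau_m}-S_{i,\tau_m}\ge r$, and $\theta_i\ge\theta_j$. Thus \eqref{eq:exchange} yields
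\[
\E[Y']=\E[\Lambda_{ij,\tau_m}Y]\ge e^{r(\theta_i-\theta_j)}\E[Y].
\]
On the other hand, $u_{A^{ij}}\ge e^{-r(\theta_i-\theta_j)}u_A$, whichever of $i$ and $j$ lie in $A$. Therefore $u_{A^{ij}}\E[Y']\ge u_A\E[Y]$. Summing over $A$ and $m$ proves the claim.
\end{proof}

\subsection{Procedures with a fixed margin}

With constant weights, Lemma \ref{lem:flow} applies to every pair of populations and gives a bound on the entire distribution of the selected set.

\begin{thm}\label{thm:margin}
For any symmetric procedure with margin $r$ and any increasing function $\varphi$,
\[
\E[\varphi(B)]\ge\sum_{|A|=b}\pi_r(A)\varphi(A).
\]
In particular, for all $1\le b<k$, every version of Procedure \ref{proc:LRL} satisfies $\prob(B\in\mathcal A)\ge\pi_r(\mathcal A)$ for every lattice event $\mathcal A$, and $\prob(B=[b])\ge\pi_r([b])$.
\end{thm}

For two coins and an integer $r$, the bound is the gambler's ruin formula and holds with equality. The theorem has the following consequences, neither of which requires a gap.

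\begin{cor}\label{cor:margin}
For any symmetric procedure with margin $r>0$,
\[
\prob(\theta_i\le\theta_j-\gamma\text{ for some }i\in B,\ j\notin B)\le b(k-b)e^{-r\gamma},
\qquad
\E\Big[\sum_{i\le b}\theta_i-\sum_{i\in B}\theta_i\Big]\le\frac1r\log\binom kb .
\]
\end{cor}

\begin{proof}
The complement of the first event is a lattice event, so it suffices to bound its probability under $\pi_r$. Every set $A$ in the first event can be turned by one replacement into a set $A'$ with $u_A\le e^{-r\gamma}u_{A'}$. Each $A'$ arises from at most $b(k-b)$ sets $A$, which gives the first bound. The function $\varphi(A)=\sum_{i\in A}\theta_i$ is increasing, and $r\{\varphi([b])-\varphi(A)\}=\log\pi_r([b])-\log\pi_r(A)\le-\log\pi_r(A)$. The second bound follows because the entropy of $\pi_r$ is at most $\log\binom kb$.
\end{proof}

As an illustration, suppose that three of ten treatments with binary outcomes are selected with $r=9$. If the odds of the best three are at least twice those of all others, then
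\[
\prob(B=[3])\ge\big(1+21\cdot2^{-9}+63\cdot2^{-18}+35\cdot2^{-27}\big)^{-1}>0.96 .
\]
For arbitrary odds, the probability that some discarded treatment has at least twice the odds of some selected one is at most $21/512<0.042$.

\subsection{Procedures based on pairwise tests}

The margin of Procedure \ref{proc:KN} shrinks to zero over time, so Theorem \ref{thm:margin} says little about it. Its usual analysis applies a union bound to the events that the best population is beaten by a given competitor. The next theorem shows that the good competitors can be left out of this union bound.

\begin{thm}\label{thm:pairwise}
For any symmetric procedure with margin $0$,
\[
\prob(B\cap\D\ne\emptyset)\le\E|B\cap\D|\le\sum_{i=1}^b\sum_{j\in\D}\prob(\text{$j$ beats $i$ at some decision}).
\]
\end{thm}

\begin{cor}\label{cor:pairwise}
Under (M2), the procedures of Paulson and of Kim and Nelson satisfy $\prob(\mu_B>\mu_1-\delta)\ge1-\alpha$ for all values of the means.
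\end{cor}

\begin{proof}
Let $\mu_j\le\mu_1-\delta$. It suffices to show that $j$ beats $1$ with probability at most $\alpha/(k-1)$. For Paulson's procedure, this is Ville's inequality for the supermartingale $\exp\{(\delta-\lambda)(S_{j,t}-S_{1,t}+\lambda t)/\sigma^2\}$.

For the other procedure, we use the pairwise bound from the proof of the validity theorem in \citet{KN}. It states that, for i.i.d.\ normal differences with $\mu_1-\mu_j\ge\delta$ and the constants \eqref{eq:KN}, the following event has probability at most $\alpha/(k-1)$: at the first time $t\ge n_0$ with $|S_{j,t}-S_{1,t}|>\max\{0,a_{1j}-\lambda t\}$, population $j$ is ahead. If $j$ beats $1$, then both were undecided until that time, so this event has occurred.
\end{proof}

\begin{rem}
Model (M2) allows for an unknown variance and for common random numbers with equal correlations. Theorem \ref{thm:pairwise} also covers $b>1$. One may require \eqref{eq:triangle} between $I_n$ and each of its witnesses, and replace $k-1$ by $b(k-b)$ in Paulson's constant. The expected number of selected bad populations is then at most $\alpha$.
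\end{rem}

\subsection{Procedures based on averaged e-processes}

Let $b=1$. Consider a symmetric procedure whose first $k-1$ decisions each discard an undecided population with the smallest sum. For $n<k$, define
\[
G_n=\sum_{l\in U_n\setminus\{I_n\}}\exp\{\gamma(S_{l,\tau_n}-S_{I_n,\tau_n})\},\qquad
M_n=\prod_{m=1}^n\Big(1+\frac1{G_m}\Big),\qquad M_0=1.
\]
If $\theta_i-\theta_l\ge\gamma$, then $\exp\{\gamma(S_{l,t}-S_{i,t})\}$ is a concave power of $\Lambda_{il,t}$, and hence an e-process. Thus $G_n/(|U_n|-1)$ is an average of pairwise e-processes against the discarded population, as in \citet{SMCS}. The product $M_n$ is the device by which \citet{Frazier} keeps account of the error probability under the indifference zone assumption.

\begin{thm}\label{thm:average}
If $M_{k-1}\le1/(1-\alpha)$ almost surely, then $\prob(\theta_B>\theta_1-\gamma)\ge1-\alpha$ for all values of the parameters.
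\end{thm}

\begin{cor}\label{cor:BIZ}
Under (M2) or (M3), the BIZ procedure satisfies $\prob(\mu_B>\mu_1-\delta)\ge1-\alpha$ for all values of the means.
\end{cor}

\begin{proof}
Since $1+1/G_n=1/(1-q_{I_n,\tau_n})$, we have $M_{k-1}=p_k/(1-\alpha)$, and we must show that $p_k\le1$. Suppose that $\max_iq_{i,\tau_n}\ge p_n$ for some $n<k$. Discarding $I_n$ divides both sides by $1-q_{I_n,\tau_n}$. Hence the inequality persists, all further decisions are made at once, and finally $1\ge p_k$. Otherwise, $q_{I_n,\tau_n}\le c$ for all $n<k$, and $p_k\le(1-\alpha)/(1-c)^{k-1}\le1$.
\end{proof}

The constant cannot be improved. Under (M3), \citet{Frazier} shows that the best population is selected with probability exactly $1-\alpha$ when all other means equal $\mu_1-\delta$.

\section{Unequal variances}\label{sec:unequal}

The indifference zone guarantee of \citet{KN} holds for any covariance matrix, so one may hope that Corollary \ref{cor:pairwise} does too. This is not the case, even for independent populations.

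\begin{prop}\label{prop:KN}
Fix $\alpha\in(0,1/2)$, $\delta>0$ and $n_0\ge3$. For all $K>0$ and $\varepsilon>0$, there are a number $k$ and $k$ independent normal populations for which the Kim--Nelson procedure satisfies
\[
\prob(\mu_B\le\mu_1-K\delta)\ge1-\varepsilon .
\]
\end{prop}

The proof is given in Supplement \ref{app:KN}. We let the worse populations have much larger variances. They then enter the competition one after another, and the best remaining mean deteriorates in many small steps. Under a common variance, Lemma \ref{lem:flow} matches each such step with a step in the opposite direction.

\section{Discussion}\label{sec:discussion}

We have shown that symmetric elimination procedures need no indifference zone. The selected set of a procedure with margin $r$ is stochastically at least as good as a draw from $\pi_r$, which settles the conjecture of Leu and Levin without passing through their algebraic inequality. The procedures of Paulson, Kim--Nelson and Frazier make a good selection at their nominal levels when the variances are equal.

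Our arguments rest on the exchange identity \eqref{eq:exchange}, and Proposition \ref{prop:KN} shows that some assumption of this kind is needed. The counterexample has many populations and very different variances, so it does not tell us how the Kim--Nelson procedure behaves under mild heterogeneity. For independent populations with known variances in rational proportions, one can restore (M2) by taking batch means, with batch sizes proportional to the variances. We have not treated versions of BIZ that estimate these proportions from the data.

\begin{thebibliography}{99}
\small
\bibitem[Arnold et~al.(2024)]{SMCS} S.~Arnold, G.~Gavrilopoulos, B.~Schulz and J.~Ziegel. Sequential model confidence sets. arXiv:2404.18678, 2024.
\bibitem[Bechhofer(1954)]{Bechhofer} R.~E. Bechhofer. A single-sample multiple decision procedure for ranking means of normal populations with known variances. \emph{Ann. Math. Statist.}, 25, 1954.
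\bibitem[Bechhofer et~al.(1968)]{BKS} R.~E. Bechhofer, J.~Kiefer and M.~Sobel. \emph{Sequential Identification and Ranking Procedures}. University of Chicago Press, 1968.
\bibitem[Eckman and Henderson(2021)]{EH} D.~J. Eckman and S.~G. Henderson. Fixed-confidence, fixed-tolerance guarantees for ranking-and-selection procedures. \emph{ACM Trans. Model. Comput. Simul.}, 31, 2021.
\bibitem[Even-Dar et~al.(2006)]{EvenDar} E.~Even-Dar, S.~Mannor and Y.~Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{J. Mach. Learn. Res.}, 7, 2006.
\bibitem[Frazier(2014)]{Frazier} P.~I. Frazier. A fully sequential elimination procedure for indifference-zone ranking and selection with tight bounds on probability of correct selection. \emph{Oper. Res.}, 62, 2014.
\bibitem[Hong et~al.(2021)]{HFL} L.~J. Hong, W.~Fan and J.~Luo. Review on ranking and selection: A new perspective. \emph{Front. Eng. Manag.}, 8, 2021.
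\bibitem[Kao and Lai(1980)]{KaoLai} S.~C. Kao and T.~L. Lai. Sequential selection procedures based on confidence sequences for normal populations. \emph{Comm. Statist. Theory Methods}, 9, 1980.
\bibitem[Kim and Nelson(2001)]{KN} S.-H. Kim and B.~L. Nelson. A fully sequential procedure for indifference-zone selection in simulation. \emph{ACM Trans. Model. Comput. Simul.}, 11, 2001.
\bibitem[Leu and Levin(1999a)]{LL99a} C.-S. Leu and B.~Levin. On the probability of correct selection in the Levin--Robbins sequential elimination procedure. \emph{Statist. Sinica}, 9, 1999a.
\bibitem[Leu and Levin(1999b)]{LL99b} C.-S. Leu and B.~Levin. Proof of a lower bound formula for the expected reward in the Levin--Robbins sequential elimination procedure. \emph{Sequential Anal.}, 18, 1999b.
\bibitem[Leu and Levin(2008)]{LL08} C.-S. Leu and B.~Levin. A generalization of the Levin--Robbins procedure for binomial subset selection and recruitment problems. \emph{Statist. Sinica}, 18, 2008.
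\bibitem[Levin and Leu(2013)]{LL13} B.~Levin and C.-S. Leu. On an inequality that implies the lower bound formula for the probability of correct selection in the Levin--Robbins--Leu family of sequential binomial subset selection procedures. \emph{Sequential Anal.}, 32, 2013.
\bibitem[Levin and Leu(2016)]{LL16} B.~Levin and C.-S. Leu. On lattice event probabilities for Levin--Robbins--Leu subset selection procedures. \emph{Sequential Anal.}, 35, 2016.
\bibitem[Levin and Leu(2020)]{LL20} B.~Levin and C.-S. Leu. Positivity of cumulative sums for multi-index function components explains the lower bound formula in the Levin--Robbins--Leu family of sequential subset selection procedures. \emph{Sequential Anal.}, 39, 2020.
\bibitem[Levin and Leu(2021)]{LL21} B.~Levin and C.-S. Leu. A key inequality for lower bound formulas for lattice event probabilities. \emph{Sequential Anal.}, 40, 2021.
\bibitem[Levin and Robbins(1981)]{LR} B.~Levin and H.~Robbins. Selecting the highest probability in binomial or multinomial trials. \emph{Proc. Natl. Acad. Sci. USA}, 78, 1981.
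\bibitem[Nelson and Matejcik(1995)]{NM} B.~L. Nelson and F.~J. Matejcik. Using common random numbers for indifference-zone selection and multiple comparisons in simulation. \emph{Management Sci.}, 41, 1995.
\bibitem[Paulson(1964)]{Paulson} E.~Paulson. A sequential procedure for selecting the population with the largest mean from $k$ normal populations. \emph{Ann. Math. Statist.}, 35, 1964.
\bibitem[Ramdas et~al.(2023)]{SAVI} A.~Ramdas, P.~Gr\"unwald, V.~Vovk and G.~Shafer. Game-theoretic statistics and safe anytime-valid inference. \emph{Statist. Sci.}, 38, 2023.
\bibitem[Ville(1939)]{Ville} J.~Ville. \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.
\bibitem[Vovk and Wang(2021)]{VW} V.~Vovk and R.~Wang. E-values: Calibration, combination and applications. \emph{Ann. Statist.}, 49, 2021.
\end{thebibliography}

\appendix
\section*{Supplementary material}

\section{Proofs for Section \ref{sec:guarantees}}\label{app:theorems}

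The three proofs use \eqref{eq:telescope} with different weights. In the last two, $r=0$, and hence $u_A=1$.

\begin{proof}[Proof of Theorem \ref{thm:margin}]
Take $n=0$ and $H_A=1$ for all $A$. Grouping the terms $(i,j)$ and $(j,i)$, we can write the right-hand side of \eqref{eq:telescope} as
\[
\sum_C\sum_{\substack{i,j\notin C\\ i<j}}\big\{F(C,j,i)-F(C,i,j)\big\}\big\{\varphi(C\cup\{i\})-\varphi(C\cup\{j\})\big\}.
\]
The first factor is nonnegative by Lemma \ref{lem:flow}, and the second because $\varphi$ is increasing. Hence $\sum_Au_A\{\E[\varphi(B)]-\varphi(A)\}\ge0$, and we divide by $\sum_Au_A$. For the remaining claims, let $\varphi$ be the indicator of $\mathcal A$, and note that $\{[b]\}$ is a lattice event.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairwise}]
Take $n=0$, $H_A=\one\{A=[b]\}$ and $\varphi(A)=|A\cap\D|$. As $\D$ is disjoint from $[b]$, equation \eqref{eq:telescope} becomes
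\[
\E|B\cap\D|=\sum_C\sum_{\substack{i,j\notin C\\ i\ne j}}F(C,i,j)\big(\one\{j\in\D\}-\one\{i\in\D\}\big).
\]
We split the sum into three parts.

First, let $b<i<j$. Exchanging $i$ and $j$ leaves $[b]$ unchanged, so Lemma \ref{lem:flow} gives $F(C,i,j)\le F(C,j,i)$. Moreover, $i\in\D$ implies $j\in\D$. Hence the terms $(i,j)$ and $(j,i)$ together are at most zero.

Second, every term with $j\le b$ is at most zero, since $j\notin\D$.

The remaining terms have $i\le b<j$ and add up to $\sum_{i\le b}\sum_{j\in\D}\sum_CF(C,i,j)$. The inner sum is the expected number of moves from $i$ to $j$ when we start from $[b]$. There is at most one such move, and it requires that $j$ beats $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
The procedure has margin $0$ with witnesses $W_n=U_n\setminus\{I_n\}$. The variables $G_n$ and $M_n$ do not change when two populations are exchanged. Since $G_n\ge1$, we have $M_n\le2^n$. Let $N\in[k]$ be the index with $I_N=1$, so that $N=k$ if and only if $B=1$.

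Fix $1\le n<k$, and evaluate all sums $S_i$ at time $\tau_n$. Put $H_{\{1\}}=0$ and
\[
H_{\{j\}}=\frac{M_{n-1}}{G_n}\,e^{\gamma(S_j-S_1)}\,\one\{I_n=1,\ j\in U_n\},\qquad j\ge2 .
\]
These weights vanish unless $\{j\}$ is compatible with the first $n$ decisions. By the definition of $G_n$, they add up to $M_{n-1}\one\{N=n\}$. They satisfy the condition of Lemma \ref{lem:flow} for all $2\le i<j$, and there is no flow to or from population $1$, which has been discarded. For $\varphi(\{j\})=\one\{j\in\D\}$, the right-hand side of \eqref{eq:telescope} is therefore at most zero, as in the first part of the previous proof. This gives
\begin{equation}\label{eq:step1}
\E\big[M_{n-1}\one\{N=n,\ B\in\D\}\big]\le\sum_{j\in\D}\E[H_{\{j\}}].
\end{equation}

Let $j\in\D$. On $\{I_n=1,\ j\in U_n\}$ we have $S_j\ge S_1$. Since $\theta_1-\theta_j\ge\gamma$, it follows that $e^{\gamma(S_j-S_1)}\le\Lambda_{1j,\tau_n}$ on this event. By \eqref{eq:exchange} and symmetry,
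\[
\E[H_{\{j\}}]\le\E\Big[\Lambda_{1j,\tau_n}\frac{M_{n-1}}{G_n}\one\{I_n=1,\ j\in U_n\}\Big]
=\E\Big[\frac{M_{n-1}}{G_n}\one\{I_n=j,\ 1\in U_n\}\Big].
\]
The events on the right are disjoint for different $j$ and are contained in $\{N>n\}$. Also, $M_{n-1}/G_n=M_n-M_{n-1}$. Thus \eqref{eq:step1} yields
\[
\E\big[M_{n-1}\one\{N=n,\ B\in\D\}\big]\le\E\big[(M_n-M_{n-1})\one\{N>n\}\big].
\]

We sum over $n=1,\dots,k-1$. As $B\in\D$ implies $N<k$, we obtain $\E[M_{N-1}\one\{B\in\D\}]\le\E[M_{N-1}]-1$. Hence
\[
1\le\E\big[M_{N-1}\one\{B\notin\D\}\big]\le\frac{\prob(B\notin\D)}{1-\alpha},
\]
where the last step uses $M_{N-1}\le M_{k-1}\le1/(1-\alpha)$.
\end{proof}

\section{Proof for Section \ref{sec:unequal}}\label{app:KN}

\begin{proof}[Proof of Proposition \ref{prop:KN}]
By rescaling, we may assume that $\delta=1$. For integers $m$ and $s$ to be chosen below, let $k=1+ms$ and $g=K/m$. Population $1$ has mean $0$. It is followed by $m$ tiers of $s$ populations each, and the populations in tier $h$ have mean $-hg$. The observations from population $l$ are $\mu_l+L^lZ_{l,t}$, where the $Z_{l,t}$ are independent standard normal variables. We first let $L\to\infty$ with $k$ fixed.

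\emph{Step 1: the populations compete in the order of their indices.} For $i<l$, we say that the \emph{race} between $i$ and $l$ ends at the first time $t\ge n_0$ with $|S_{l,t}-S_{i,t}|>\max\{0,a_{il}-t/2\}$, and is won by the population that is then ahead. We define this whether or not the two are still undecided. Let $\xi_l$ be the sample variance of $Z_{l,1},\dots,Z_{l,n_0}$. The variables $\nu\xi_l$ are independent and $\chi^2_\nu$-distributed, and $a_{il}/L^{2l}\to\eta\nu\xi_l$ almost surely.

Hence all races within $\{1,\dots,l-1\}$ end by a time of order $O_P(L^{2l-2})$. Consider a pair $i<l'$ with $l'\ge l$. Up to that time, the maximum of $|S_{l',t}-S_{i,t}|$ is $O_P(L^{2l'-1})$, whereas the threshold is $L^{2l'}\{\eta\nu\xi_{l'}+o_P(1)\}$. So, with probability tending to one, for every $l$, all races within $\{1,\dots,l-1\}$ end before any race that involves a larger index. On this event, the procedure acts as a ladder. Population $1$ is the first incumbent. For $l=2,\dots,k$, the winner of the race between the incumbent and $l$ becomes the new incumbent, and the last incumbent is selected.

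\emph{Step 2: the limiting ladder.} By Donsker's theorem, jointly for all $i<l$ and jointly with the $\xi_l$, the processes
\[
v\mapsto L^{-2l}\big(S_{l,\lfloor L^{2l}v\rfloor}-S_{i,\lfloor L^{2l}v\rfloor}\big)
\]
converge in distribution to $v\mapsto X_l(v)+(\mu_l-\mu_i)v$. Here the $X_l$ are independent standard Brownian motions, independent of the $\xi_l$. On this scale, the race continues inside the triangle $|x|\le(\zeta_l-v)/2$, where $\zeta_l=2\eta\nu\xi_l$. Almost surely, the limit process misses the tip of the triangle and crosses the boundary as soon as it touches it. The side of exit is therefore an almost surely continuous functional. Consequently, the law of $B$ converges to that of a ladder in which stage $l$ is decided by $(X_l,\xi_l)$, and these pairs are independent.

Let $\psi$ be the probability that, in this ladder, a challenger wins against an incumbent whose mean is larger by $g$. Condition on $\zeta_l$. Without drift, the challenger wins with probability $1/2$. The likelihood ratio of drift $0$ to drift $-g$ on $[0,\zeta_l]$ has second moment $e^{g^2\zeta_l}$ under drift $-g$. By the Cauchy--Schwarz inequality, the conditional winning probability is at least $e^{-g^2\zeta_l}/4$. Therefore
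\[
\psi\ge\tfrac14\E\big[e^{-g^2\zeta_l}\big]=\tfrac14(1+4g^2\eta)^{-\nu/2}.
\]

\emph{Step 3: choice of $m$ and $s$.} Put $\beta=2\alpha/(ms)$, so that $2\eta\le\beta^{-2/\nu}$ by \eqref{eq:KN}. Let $m$ be so large that $3g^2\le1$, and then let $s$ be so large that $g^2\beta^{-2/\nu}\ge1$. Since $\nu\ge2$,
\[
\psi\ge\tfrac14\big(3g^2\beta^{-2/\nu}\big)^{-\nu/2}\ge\frac{\beta}{12g^2},
\qquad\text{and so}\qquad s\psi\ge\frac{\alpha m}{6K^2}.
\]
Regard population $1$ as tier $0$. Suppose that the incumbent belongs to tier $h-1$ when tier $h$ starts to compete. It survives all $s$ challengers with probability $(1-\psi)^s$. Otherwise, the incumbent belongs to tier $h$ at the end of that tier. A union bound over the tiers gives
\[
\lim_{L\to\infty}\prob(\mu_B=-K)\ge1-m(1-\psi)^s\ge1-m\exp\{-\alpha m/(6K^2)\}.
\]
The right-hand side exceeds $1-\varepsilon$ for large $m$. Choosing $m$, then $s$, and then $L$ sufficiently large completes the proof.
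\end{proof}

\end{document}
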